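# Central limit theorems for rank-based angular and hidden angular measures in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The limit distribution of the rank-based empirical angular measure of multivariate extremes has been known only in dimension two. We obtain it in every dimension, uniformly over large classes of sets and with an explicit influence function. The sets may reach the boundary of the sphere, the angular density may be unbounded, and lower-dimensional faces may carry mass. For smooth test functions no regularity of the angular measure is needed. We also prove a functional central limit theorem for the hidden angular measure under asymptotic independence, where the effect of ranking vanishes.

## 1. The problem and previous results

The angular, or spectral, measure Φ describes the extremal dependence of a $d$-dimensional random vector. Its standard estimator $\hat\Phi$ is computed from about $k$ extreme observations, after the margins have been standardised by ranks. The best results known to me are as follows.

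* **Dimension two.** Einmahl, de Haan and Piterbarg [6] and Einmahl and Segers [8] proved functional central limit theorems over intervals. Lhaut and Segers [14] added an asymptotic expansion.
* **Higher dimensions.** Janßen and Wan [11] proved consistency. Clémençon, Jalalzai, Lhaut, Sabourin and Segers [3] bounded the error, apart from bias, by $O(k^{-1/2}\log k)$ for sets bounded away from the boundary of the sphere. They point out that the limit distribution is known only for $d=2$. The obstacle is that the relevant sets have boundaries that are not parallel to the axes, so the usual delta method fails.
* **Related functionals.** For rectangular sets there is a limit theory in any dimension [7, 1]. For an angular functional, Quaini and Zhou [16, Theorem S1] obtain a rank-based limit theorem by *assuming* a Gaussian expansion of the rank-based tail measure.
* **Asymptotic independence.** Heffernan and Resnick [10] and Mitra and Resnick [15] proved consistency of rank-based estimators of hidden limit measures and hidden angular measures. Central limit theorems are known for bivariate rectangles [4, 12].

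**What is new.** Theorem 1 gives the limit distribution of $\hat\Phi$ in every dimension. Theorem 2 treats smooth integrals for an arbitrary Φ, including discrete ones. Theorem 3 gives the limit distribution of the empirical hidden angular measure in every dimension. A corollary justifies a resampling scheme. The data are never assumed to have a density.

**Method.** The starting point is Cai and Musta's analysis of the marginal expected shortfall [2]. They replace the estimated marginal threshold by a deterministic perturbation and use homogeneity to control its effect. They then observe that under asymptotic independence this effect is negligible, because joint extremes are much rarer than marginal ones. Their perturbation is one number. Here it consists of $d$ random functions, which we reduce to finitely many smooth deterministic deformations, up to a band of small measure.

Enclosing random sets between deterministic ones goes back to [6] and is also used in [3]. I recall conference announcements by Bücher, Lalancette, Segers and Volgushev on the related non-extreme problem of empirical copulas on non-rectangular sets, using geometric measure theory. I have not seen a written version.

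## 2. Setting and results

### 2.1 The estimators

Let $X_1,\dots,X_n$ be i.i.d. in $\mathbb R^d$ with continuous margins $F_j$. Put $U_{ij}=1-F_j(X_{ij})$, and let $F_{nj}$ be the empirical distribution function of $U_{1j},\dots,U_{nj}$. Let $k\to\infty$, not necessarily through integers, with $t=k/n\to0$. Define
$$Z_{ij}=t/U_{ij},\qquad \hat Z_{ij}=t/F_{nj}(U_{ij}).$$
Thus $\hat Z_{ij}$ is $k$ divided by the rank of $X_{ij}$ counted from the top.

Write $\mathbb E=[0,\infty)^d$, $|\cdot|$ for the maximum norm, and $\mu f=\int f\,d\mu$. We consider two regimes.

* **Standard:** $\rho(z)=\|z\|_p$ with $1\le p\le\infty$, and $q(t)=t$.
* **Hidden:** $\rho(z)$ is the $l$-th largest coordinate of $z$, where $2\le l\le d$, and $q(t)=P(\rho(Z_1)\ge1)=o(t)$.

In both we assume regular variation. That is, $\mu_t=P(Z_1\in\cdot)/q(t)$ converges weakly on each set $\{z\in\mathbb E:\rho(z)>c\}$, $c>0$, to a nonzero measure μ on $\{\rho>0\}$. In the coordinates $R=\rho(z)$ and $\theta=z/\rho(z)$,
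$$\mu(dz)=\alpha R^{-\alpha-1}dR\,\Phi(d\theta).\tag{1}$$
In the standard regime, $\alpha=1$ and Φ is the angular measure. In the hidden regime, Φ is the hidden angular probability measure of [15].

Assume that $m=nq(t)\to\infty$, and set
$$\hat\mu=\frac1m\sum_i\delta_{\hat Z_i},\qquad \tilde\mu=\frac1m\sum_i\delta_{Z_i},\qquad \mathbb G_n=\sqrt m(\tilde\mu-\mu_t).$$
We identify a set of angles with the cone $A$ that it generates, and write $C_{A,c}=A\cap\{\rho\ge c\}$. Cones need not be convex. In the standard regime $m=k$, and the empirical angular measure is $\hat\Phi(A)=\hat\mu(C_{A,1})$.

Let $W$ be the centred Gaussian process on $L^2(\mu)$ with covariance $\mu(fg)$.

### 2.2 Classes of sets

A family $\{A_\gamma:\gamma\in\mathbb R^e\}$ is *definable* if the relation $z\in A_\gamma$ is given by one first-order formula built from real constants, $+$, $\times$, $\exp$ and $\le$. Examples on the sphere are all rectangles, all caps, all ellipsoids, and all polytopes with a bounded number of facets.

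For $\tau\in\{0,1\}$ put
$$\mathsf d_\tau(z,z')=\max_j|\log(z_j+\tau)-\log(z'_j+\tau)|,$$
with $\log0-\log0=0$. Then $\mathsf d_1\le\mathsf d_0\le\infty$. The *band* $\partial^\tau_rA$ consists of the points whose open $\mathsf d_\tau$-ball of radius $r$ meets both $A$ and $\mathbb E\setminus A$.

Put $\mathbb E_0=\{\rho>1/4\}$. A family of cones is *transversal* if, for some $K$ and all small $r$, each member satisfies $\partial_r^1A\cap\mathbb E_0\subset\partial^0_{Kr}A$. We treat two cases.

* **(I)** The measure μ is concentrated on $(0,\infty)^d$, and $\mathcal A$ is any definable family of cones. Here $\tau=0$.
* **(II)** The measure μ may charge the faces of $\mathbb E$, and $\mathcal A$ consists of the Boolean combinations of at most $N$ members of a transversal definable family. Here $\tau=1$.

For example, the half-spaces $\{\langle a,z\rangle\le0\}$ with all $|a_j|\in[\eta,1]$, for a fixed $\eta>0$, are transversal. Indeed, $|\langle a,z\rangle|\le Kr|z|$ on $\partial^1_rA\cap\mathbb E_0$, and multiplying each $z_j$ by $\exp(\pm K'r\operatorname{sign}a_j)$ produces both signs. For $p=1$, case (II) therefore covers the sets $\{\theta\le a\}$ with $a\in[\eta,1-\eta]^d$. Some restriction on the sets is unavoidable when faces carry mass, because $\hat\Phi$ gives them none.

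### 2.3 Assumptions

Let $\pi_\tau(t)$ be the infimum of those $\delta>0$ for which
$$\mu_t(B)\le\mu(B^\delta)+\delta\quad\text{and}\quad\mu(B)\le\mu_t(B^\delta)+\delta\qquad\text{for all Borel }B\subset\mathbb E_0,$$
where $B^\delta$ is the open $\mathsf d_\tau$-neighbourhood. Our bias condition is

**(B)** $\sqrt m\,\pi_\tau(k/n)\to0$.

The quantity $\pi_\tau$ is at most the Prokhorov distance on $\mathbb E_0$, and hence at most the total variation distance there. The bias conditions of [8, 14] are of total variation type. In both (I) and (II), regular variation alone gives $\pi_\tau(t)\to0$. So (B) always holds when $m$ grows slowly enough.

For nonempty $J\subset\{1,\dots,d\}$, let $\mathbb E_J$ be the face on which exactly the coordinates in $J$ are positive. On it use
$$x=(\log z_j)_{j\in J},\qquad y=(x_j-x_{j_0})_{j\in J\setminus\{j_0\}},\qquad j_0=\min J.$$
The vector $y$ parametrises the angle. For $\varphi\ge0$ on a Euclidean space, let
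$$\|\varphi\|_*=\sum_i\int\sup_{y_i}\varphi(y)\,dy_{-i}.$$
In dimension one this is $\sup\varphi$. In the standard regime we use the following condition.

**(D)** For $|J|\ge2$, the restriction of Φ to $\mathbb E_J$ has a density $\varphi_J(y)$ that is continuous, vanishes at infinity, and satisfies $\|\varphi_J\|_*<\infty$.

Under (D), μ has the continuous density $\lambda_J(x)=\varphi_J(y)/\rho(z)$ on $\mathbb E_J$. For $|J|=1$, read $y=0$ and $\varphi_J=\Phi(\mathbb E_J)$.

For $p=1$, condition (D) holds whenever the ordinary density on each open face is continuous and at most $K\prod_{j\in J}\theta_j^{b-1}$ for some $b>0$, since then $\varphi_J(y)\le Ke^{-b|y|}$. This covers the logistic, asymmetric logistic, Dirichlet and Hüsler–Reiss models. Changing $p$ multiplies $\varphi_J$ by a bounded continuous factor. For $d=2$, (D) follows from the smoothness assumption of [8].

### 2.4 Results

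For $A\in\mathcal A$, let $S_J\subset\mathbb R^J$ be the set $C_{A,1}\cap\mathbb E_J$ in the coordinates $x$. We shall see that it has locally finite perimeter. Let σ be surface measure on its reduced boundary and **n** the inner unit normal.

**Theorem 1 (angular measure).** *In the standard regime, assume (I) or (II), together with (B) and (D). Define*
$$\psi_{A,j}(a)=\sum_{J\ni j}\int 1\{e^{x_j}\le a\}\,e^{x_j}\lambda_J(x)\,\mathbf n_j(x)\,\sigma(dx),\qquad I_A(z)=1_{C_{A,1}}(z)-\sum_{j=1}^d\psi_{A,j}(z_j).$$
*Then $I_A\in L^2(\mu)$ and*
$$\sup_{A\in\mathcal A}\big|\sqrt k\,(\hat\Phi-\Phi)(A)-\mathbb G_nI_A\big|\xrightarrow{P}0.$$
*Moreover, $\sqrt k(\hat\Phi-\Phi)$ converges weakly in $\ell^\infty(\mathcal A)$ to a tight version of $(W(I_A))_{A\in\mathcal A}$.*

**Theorem 2 (smooth integrals, arbitrary Φ).** *In the standard regime with $p<\infty$, assume only (B) with $\tau=1$. For $g\in C^1(\mathbb R^d)$ put $\dot g_j(\theta)=\theta_j\partial_jg(\theta)-\theta_j^p\langle\theta,\nabla g(\theta)\rangle$ and*
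$$\psi_{g,j}(a)=\int_{\{0<\theta_j\le a\}}\theta_j\big\{\theta_j^pg(\theta)+\dot g_j(\theta)\log(a/\theta_j)\big\}\,\Phi(d\theta).$$
*Let $I_g(z)=g(\theta)1\{\rho(z)\ge1\}-\sum_j\psi_{g,j}(z_j)$. Then, jointly for any finitely many $g$,*
$$\sqrt k(\hat\Phi g-\Phi g)=\mathbb G_nI_g+o_P(1)\rightsquigarrow W(I_g).$$

This applies, for instance, to the matrix $\int\theta\theta^{\top}d\Phi$ used in principal component analysis of extremes, even in max-linear models.

**Corollary (half-sampling).** *In Theorem 1 or 2, draw a fixed number $B$ of independent uniform subsamples of size $\lfloor n/2\rfloor$. Compute $\hat\Phi^{(b)}$ from the $b$-th subsample, with new ranks and the same $t$. Then $\sqrt k(\hat\Phi-\Phi)$ and the processes $\sqrt k(\hat\Phi^{(b)}-\hat\Phi)$, $b\le B$, converge jointly to independent copies of the same limit.*

**Theorem 3 (hidden angular measure).** *In the hidden regime, assume (I) or (II), and (B). Suppose that on each face μ has a density $\lambda_J(x)$, possibly zero, with*
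$$\lambda_J(x)\le K\lambda_J(x')\quad\text{whenever }|x-x'|\le1.\tag{2}$$
*Then*
$$\sup_{A\in\mathcal A,\ c\in[1/2,2]}\sqrt m\,|\hat\mu(C_{A,c})-\tilde\mu(C_{A,c})|\xrightarrow{P}0.\tag{3}$$
*Let $\hat c\to1$ in probability. Let $\hat m$ be the number of $i$ with $\rho(\hat Z_i)\ge\hat c$, and let $\hat S$ be the empirical distribution of their angles. Then $\sqrt{\hat m}(\hat S-\Phi)$ converges weakly in $\ell^\infty(\mathcal A)$ to the Φ-Brownian bridge. One may take for $\hat c$ the $\lceil m\rceil$-th largest $\rho(\hat Z_i)$.*

No moment condition on the hidden angular measure is needed, and $\alpha=1$ is allowed. For $l=d$, condition (2) holds when $\mu(z>a)=\prod_ja_j^{-\alpha_j}$ with all $\alpha_j>0$. This is the limit for Gaussian copulas with $\Sigma^{-1}\mathbf 1>0$ and for inverted logistic copulas.

## 3. Tools

Put $s=m^{-1/2}$ and $\kappa=m/k$. Thus $\kappa=1$ in the standard regime and $\kappa\to0$ in the hidden regime. Uniformity of the margins gives
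$$\mu_t(|z|>a)\le d/(\kappa a).\tag{4}$$
By (B), fix $\delta=\delta_n>\pi_\tau(t)$ with $\delta=o(s)$. Constants $K$ depend only on the model and the class of sets or functions. We use outer probability where needed.

We use three standard facts.

* **(F1)** For a definable family there is $N$ such that every member meets every line in at most $N$ intervals or points [19, 5].
* **(F2)** A definable family is a VC class [13]. It is jointly Borel in point and parameter, and so is suitably measurable.
* **(F3)** For a uniformly bounded, suitably measurable VC class, the empirical process is asymptotically equicontinuous in the standard deviation semimetric, uniformly in the underlying law [18, Sections 2.6 and 2.8].

Bands of definable families are definable, with the radius as an extra parameter. So are their images in the coordinates $x$ and $y$.

For $f:\mathbb E\to[0,1]$, let $\omega_f(z,r)$ be the oscillation of $f$ on the open $\mathsf d_\tau$-ball of radius $r$ about $z$, with $\omega_f(z,0)=0$. Let $f^\delta(z)$ be the supremum of $f$ on the ball of radius δ. Both functions are Borel, being lower semicontinuous on each face. If $f=1_C$, then $\omega_f(\cdot,r)$ is the indicator of $\partial_r^\tau C$.

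For Borel $f$ vanishing off $\mathbb E_0$,
$$\mu_tf\le\mu f^\delta+\delta,\qquad \mu f\le\mu_tf^\delta+\delta,\qquad |\mu_tf-\mu f|\le\mu\,\omega_f(\cdot,\delta)+\delta.\tag{5}$$
The first two inequalities follow by integrating over level sets. For the third, apply the first to $f$ and the second to the infimum of $f$ over δ-balls.

Call a class $\mathcal F$ of Borel functions $\mathbb E\to[0,1]$ *admissible* if its members vanish off $\{\rho\ge1/2\}$ and it is either finite or the class of indicators of a definable family.

If $\mathsf d_\tau(z,z')<r\le1$, then
$$|\rho(z')-\rho(z)|\le Kr(1+\rho(z)).\tag{6}$$
Hence, for $f$ in an admissible class and small $r$, the function $\omega_f(\cdot,r)$ vanishes off $\{\rho>1/3\}$. This ensures the support requirements whenever (5) or Lemma 2 is used below.

### 3.1 Reducing the ranks to finitely many deformations

Let $w(v)=1+v^{2/3}$. For $h=(h_1,\dots,h_d)$ on $(0,\infty)$, set
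$$\|h\|=\max_j\sup_v|h_j(v)|/w(v).$$
Let $\mathcal D=C_c^\infty(0,\infty)^d$, with $h_j(0)=0$. Define
$$H_{nj}(v)=-v\,\mathbb G_n1\{\kappa z_j\ge v\}.$$
Call an index $i$ *good* if $\kappa|Z_i|\le s^{-4/3}$. By (4), the expected number of other indices is at most $dm^{1/3}=o(\sqrt m)$.

**Lemma 1.** *The sequence $H_n$ is asymptotically tight for $\|\cdot\|$. Given $\varepsilon,\beta>0$, there is a finite set $\mathcal H\subset\mathcal D$ with the following property. For large $n$, with probability at least $1-\beta$, some $h\in\mathcal H$ satisfies $\|H_n-h\|\le\varepsilon$ and*
$$\big|\log(\hat Z_{ij}/Z_{ij})-s\,h_j(\kappa Z_{ij})\big|<2s\varepsilon\,w(\kappa|Z_i|)\quad\text{for all good }i\text{ and all }j.\tag{7}$$

*Proof.* For $v\le m/n$ we have $H_{nj}(v)=0$. Otherwise, with $u=m/(nv)$,
$$H_{nj}(v)=\sqrt m\,\{1-F_{nj}(u)/u\}.$$
The ratio $F_{nj}(u)/u$ is a reverse martingale [17, Section 3.6]. So $H_{nj}$ is a martingale in $v$, and $EH_{nj}(v)^2\le v$. Doob's inequality and summation over dyadic intervals give
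$$E\sup_{v\le a}H_{nj}(v)^2\le4a,\qquad E\sup_{v\ge a}H_{nj}(v)^2/v^{4/3}\le Ka^{-1/3}.$$
On compact subintervals of $(0,\infty)$, the classical limit theorem for the uniform tail empirical process shows that $H_{nj}$ converges weakly to a continuous process. Together, these facts give tightness.

To obtain $\mathcal H$, choose a compact interval outside which $|H_{nj}|/w\le\varepsilon/2$ with high probability. On a larger interval, choose finitely many smooth functions such that, with high probability, one of them is within $\varepsilon/2$ of $H_n$. Multiply them by a smooth cutoff that equals one on the smaller interval.

Finally,
$$\log(\hat Z_{ij}/Z_{ij})=-\log\{1-sH_{nj}(\kappa Z_{ij})\}.$$
On the event just constructed, $\|H_n\|$ is bounded by a constant. For good $i$ we have $s\,w(\kappa|Z_i|)\le2s^{1/9}\to0$. Taylor's formula now gives (7). ∎

### 3.2 The process with known margins

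**Lemma 2.** *(a) Let $\mathcal G$ be a fixed class of Borel $[0,1]$-valued functions on a Euclidean space, either finite or consisting of the indicators of a definable family. Let $\Xi_n$ be Borel maps from $\mathbb E$ into that space such that each $g\circ\Xi_n$ vanishes off $\mathbb E_0$. If $\beta_n\to0$, then*
$$\sup\big\{|\mathbb G_n((g-g')\circ\Xi_n)|:\ g,g'\in\mathcal G\cup\{0\},\ \mu_t|(g-g')\circ\Xi_n|\le\beta_n\big\}\xrightarrow{P}0.$$

*(b) If $\mathcal F$ is admissible and $\sup_f\mu\,\omega_f(\cdot,r)\to0$ as $r\to0$, then $\mathbb G_n\rightsquigarrow W$ in $\ell^\infty(\mathcal F)$. The limit has uniformly $L^1(\mu)$-continuous paths.*

*Proof.* (a) Let $N_n$ count the $Z_i$ in $\mathbb E_0$. It is binomial, and $EN_n/m\to\mu(\mathbb E_0)\in(0,\infty)$. Given $N_n$, the images of these points under $\Xi_n$ are i.i.d. with some law $P_n'$. Write $\mathbb G'$ for their ordinary empirical process. For $\phi=g-g'$,
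$$\mathbb G_n(\phi\circ\Xi_n)=\sqrt{N_n/m}\;\mathbb G'\phi+m^{-1/2}(N_n-EN_n)\,P'_n\phi.$$
Since $P'_n\phi^2\le P'_n|\phi|=O(\beta_n)$, the first term is uniformly $o_P(1)$ by (F2) and (F3). The second is $O_P(\beta_n)$.

(b) By (5), $\mu_t|f-f'|\to\mu|f-f'|$ and $\mu_t(ff')\to\mu(ff')$, uniformly over $\mathcal F$. Part (a) gives asymptotic equicontinuity in $L^1(\mu)$, for which $\mathcal F$ is totally bounded by (F2). Lindeberg's theorem gives the finite-dimensional limits. ∎

### 3.3 The measure of a band

For $S\subset\mathbb R^b$, let $\partial_rS$ denote the band for the maximum norm.

**Lemma 3.** *For a definable family of sets $S\subset\mathbb R^b$ there is $K$ such that $\int_{\partial_rS}\varphi\le Kr\|\varphi\|_*$ for all members $S$, all $r>0$ and all Borel $\varphi\ge0$.*

*Proof.* Put $S_0=S$ and $S_i=S_{i-1}+(-r,r)e_i$. These sets form definable families. By (F1), each line parallel to $e_i$ meets $S_i\setminus S_{i-1}$ in length at most $2Nr$. Fubini's theorem gives $\int_{S_b\setminus S}\varphi\le2Nr\|\varphi\|_*$. The same holds for the complement of $S$, and the two resulting sets cover $\partial_rS$. ∎

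In both (I) and (II), for small $r$ and all $c\in[1/2,2]$,
$$\partial_r^\tau C_{A,c}\subset\{|\rho-c|\le Kr\}\ \cup\ \bigcup_{i\le N}\big(\partial^0_{Kr}A_i\cap\{\rho\ge1/2\}\big).\tag{8}$$
Here the $A_i$ are the cones from which $A$ is built, and in case (I) we take $N=1$ and $A_1=A$.

To see (8), consider a ball that meets both $C_{A,c}$ and its complement. If it meets $\{\rho<c\}$, use (6). Otherwise it lies in $\{\rho\ge c\}$ and meets some $A_i$ and its complement. This suffices in case (I), and in case (II) we then use transversality.

## 4. A linearisation principle

This section concerns the standard regime. For $h\in\mathcal D$ let
$$T_{sh}z=(z_je^{sh_j(z_j)})_{j\le d}.$$
For small $s$, this map preserves every face and is 2-Lipschitz for $\mathsf d_\tau$. It moves each point by at most $s\sup|h|$.

**Proposition 4.** *Let $\mathcal F$ be admissible and assume (B). If $\tau=0$, assume that μ is concentrated on $(0,\infty)^d$. Suppose further:*

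**(H1)** *There is $K_0$ such that, for every $h\in\mathcal D$ and $\varepsilon>0$,*
$$\limsup_{s\downarrow0}\ \sup_f\ s^{-1}\int\omega_f\big(T_{sh}z,\,s\varepsilon w(|z|)\big)\,\mu(dz)\le K_0\varepsilon.$$

**(H2)** *For every $h\in\mathcal D$, $s^{-1}\mu(f\circ T_{sh}-f)\to L_f(h)$ uniformly in $f$, where $L_f$ is linear.*

*Then $L_f(h)=\sum_j\int h_j\,d\nu_{f,j}$ for signed measures on $(0,\infty)$ with $\sum_j\int w\,d|\nu_{f,j}|\le2K_0$. The functions*
$$I_f(z)=f(z)-\sum_j\int_{(0,z_j]}v\,\nu_{f,j}(dv)$$
*belong to $L^2(\mu)$, and in $\ell^\infty(\mathcal F)$,*
$$\sqrt k(\hat\mu f-\mu f)=\mathbb G_nI_f+o_P(1)\rightsquigarrow W(I_f),$$
*with a tight limit.*

The essential point in (H1) is that $K_0$ does not depend on $h$.

*Proof.* **Step 1: the functional $L_f$.** We have $|f\circ T_{sh}-f|(z)\le\omega_f(z,2s\|h\|w(|z|))$. So (H1) for the zero deformation gives $|L_f(h)|\le2K_0\|h\|$. The Riesz representation theorem supplies the measures $\nu_{f,j}$. They extend $L_f$, with the same bound, to all Borel $h$ of finite norm. By Fubini's theorem,
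$$\mathbb G_nf+L_f(H_n)=\mathbb G_nI_f.\tag{9}$$

**Step 2: one fixed deformation.** Fix $h\in\mathcal D$ and $\varepsilon>0$, and write $T=T_{sh}$. All estimates below are uniform in $f$. Put
$$r(z)=2s\varepsilon w(|z|)\,1\{|z|\le s^{-4/3}\},\qquad\Omega_f(z)=\omega_f(Tz,r(z)).$$
Since $\delta=o(s)$, for large $n$ we have $\Omega_f^\delta(z)\le\omega_f(Tz,5s\varepsilon w(|z|))$. By (5) and (H1),
$$\sqrt k\,\mu_t\Omega_f\le5K_0\varepsilon+o(1).$$
Apply Lemma 2(a) to the fixed class $\{\omega_f\}$, with $\Xi_n(z)=(Tz,r(z))$. It gives
$$\sqrt k\,\tilde\mu\,\Omega_f\le5K_0\varepsilon+o_P(1).\tag{10}$$

Next, decompose
$$\sqrt k\{\tilde\mu(f\circ T)-\mu f\}=\mathbb G_n(f\circ T)+\sqrt k(\mu_t-\mu)(f\circ T)+\sqrt k\,\mu(f\circ T-f).$$

* We have $|f\circ T-f|\le\omega_f(\cdot,as)$ with $a=1+\sup|h|$. By (5) and (H1), $\mu_t|f\circ T-f|\to0$. Lemma 2(a), with $\Xi_n(z)=(z,Tz)$, shows that the first term is $\mathbb G_nf+o_P(1)$.
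* By (5), the second term is at most $s^{-1}\{\int\omega_f(Tz,2\delta)\,\mu(dz)+\delta\}$ in absolute value. This tends to zero, because $\delta=o(s)$ and (H1) holds for arbitrarily small ε.
* The third term tends to $L_f(h)$ by (H2).

Hence
$$\sqrt k\{\tilde\mu(f\circ T)-\mu f\}=\mathbb G_nf+L_f(h)+o_P(1).\tag{11}$$

**Step 3: the ranks.** Take $\mathcal H$ from Lemma 1. Since it is finite, (10) and (11) hold simultaneously for all its members. On the event in Lemma 1, choose the corresponding $h$. By (7),
$$|f(\hat Z_i)-f(TZ_i)|\le\Omega_f(Z_i)\quad\text{for good }i.$$
The other indices number $o_P(\sqrt k)$. Also $|L_f(h)-L_f(H_n)|\le2K_0\varepsilon$. On this event, (9)–(11) therefore give
$$\sup_f|\sqrt k(\hat\mu f-\mu f)-\mathbb G_nI_f|\le7K_0\varepsilon+o_P(1).$$
Since ε and β are arbitrary, the expansion follows.

**Step 4: weak convergence.** By Lemmas 1 and 2(b), the pair $((\mathbb G_nf)_f,H_n)$ is asymptotically tight. The functions $f$ and $1\{z_j\ge v\}$ are bounded, vanish near the origin, and are continuous μ-almost everywhere. For $f$, the last property follows from (H1). Regular variation and Lindeberg's theorem thus identify the joint limit in terms of $W$.

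Apply the continuous mapping theorem to (9). The limit is
$$Wf-\sum_j\int v\,W(1\{z_j\ge v\})\,\nu_{f,j}(dv).$$
The $L^2(\mu)$-norm of $v1\{z_j\ge v\}$ is $v^{1/2}\le w(v)$. Hence $I_f\in L^2(\mu)$, and the limit equals $W(I_f)$. ∎

## 5. Proofs in the standard regime

### Proof of Theorem 1

We verify (H1) and (H2) for the functions $f=1_{C_{A,1}}$.

**Step 1: weighted bands.** Define
$$\Gamma_f(b)=\{z:\omega_f(z,bw(|z|))=1\},\qquad Q_M=\bigcup_J\{z\in\mathbb E_J:|y|\le M,\ 1/M\le\rho\le M\}.$$
Let Leb denote Lebesgue measure in the coordinates $x$ on each face. We claim that, uniformly in $f$ as $b\downarrow0$,
$$\mu(\Gamma_f(b))\le Kb,\tag{12}$$
$$\mu(\Gamma_f(b)\setminus Q_M)\le b\{e(M)+o(1)\},\quad\text{where }e(M)\to0\text{ as }M\to\infty,\tag{13}$$
$$\operatorname{Leb}(\Gamma_f(b)\cap Q_M)\le K_Mb,\quad\text{for some }K_M\ge1.\tag{14}$$

The region $\{\rho>b^{-4/3}\}$ has mass $O(b^{4/3})$ and can be discarded. Elsewhere the radius is at most $bw(\rho)\le2b^{1/9}$, so (8) applies.

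The radial part of (8) lies in $\{|\rho-1|\le Kb\}$. By (1), it has mass at most $Kb$. For $M\ge2$, its mass outside $Q_M$ is at most $Kb\,\Phi(|y|>M)$.

Each set $\partial_r^0A_i$ is a cone that misses the faces with $|J|=1$. On any other face, in the coordinates $y$, it lies in the band of radius $2r$ of the image of $A_i$. By Lemma 3, at radius $R$ the remaining part of (8) has Φ-measure at most
$$Kb\,w(R)\sum_{|J|\ge2}\|\varphi_J\|_*.$$
For its portion with $|y|>M$, replace $\varphi_J$ by $\varphi_J1\{|y|>M\}$. By (D) and dominated convergence, $\|\varphi_J1\{|y|>M\}\|_*\to0$. Since $\int_{1/2}^\infty w(R)R^{-2}dR<\infty$, integration in $R$ proves (12) and (13).

The same argument with $\varphi=1\{|y|\le M\}$ and $dx=R^{-1}dR\,dy$ proves (14).

**Step 2: proof of (H1).** Write $T=T_{sh}$ and
$$G=\{z:\omega_f(Tz,s\varepsilon w(|z|))=1\}.$$
With $a=\varepsilon+\sup|h|$, for small $s$ we have
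$$G\subset\Gamma_f(as),\qquad T(G)\subset\Gamma_f(2s\varepsilon),\qquad T(Q_M)\subset Q_{M+1}.$$
By (13), $\mu(G\setminus Q_M)\le as\{e(M)+o(1)\}$.

On a face, $T$ is the diffeomorphism $x\mapsto x+sV(x)$, where $V_j(x)=h_j(e^{x_j})$. Since $\lambda_J$ is continuous, the density of $\mu\circ T^{-1}$ converges to $\lambda_J$ uniformly on compact sets. By (14) and then (12),
$$\mu(G\cap Q_M)\le(\mu\circ T^{-1})\big(\Gamma_f(2s\varepsilon)\cap Q_{M+1}\big)\le\mu(\Gamma_f(2s\varepsilon))+o(s)\le2Ks\varepsilon+o(s).$$
Divide by $s$, let $s\downarrow0$, and then let $M\to\infty$. This gives (H1), with $K_0=2K$ independent of $h$.

**Step 3: proof of (H2).** Fix a face, write $S=S_J$, and put
$$\Delta_s(f,\phi)=s^{-1}\int\phi(x)\{1_S(x+sV(x))-1_S(x)\}\,dx.$$
Let $\phi\in C_c^\infty(\mathbb R^J)$. The image of $\phi\,dx$ under $x\mapsto x+sV(x)$ has density $\phi-s\operatorname{div}(\phi V)+O(s^2)$, supported in a fixed compact set. Hence, uniformly over all Borel sets $S$,
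$$\Delta_s(f,\phi)\to-\int_S\operatorname{div}(\phi V)\,dx.$$

Choose $\phi_M\in C_c^\infty$ with $0\le\phi_M\le\lambda_J$ and $\lambda_J-\phi_M\le1/(MK_M)$ on $Q_M\cap\mathbb E_J$. The difference $f\circ T-f$ vanishes off $\Gamma_f(as)$, where now $a=1+\sup|h|$. By (13) and (14),
$$\limsup_{s\downarrow0}\sup_f|\Delta_s(f,\lambda_J)-\Delta_s(f,\phi_M)|\le a\{e(M)+1/M\}.$$
So $\Delta_s(f,\lambda_J)$ is uniformly Cauchy as $s\downarrow0$. Its limit is $-\lim_M\int_S\operatorname{div}(\phi_MV)\,dx$, which is linear in $h$. Summing over the faces proves (H2).

**Step 4: the influence function.** By Lemma 3, translating $S$ by a vector $u$ changes it by Lebesgue measure $O(|u|)$ on every compact set. So $S$ has locally finite perimeter, and the Gauss–Green formula [9, Chapter 5] gives
$$-\int_S\partial_j\phi\,dx=\int\phi\,\mathbf n_j\,d\sigma\qquad(\phi\in C_c^\infty).$$
The left side is the limit of $s^{-1}\int\phi(x)\{1_S(x+se_j)-1_S(x)\}dx$. If $|\phi|\le\lambda_J$, its absolute value is at most $2K$, by (12). Taking the supremum over such φ shows that $\int\lambda_J|\mathbf n_j|\,d\sigma<\infty$.

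Dominated convergence in Step 3 now gives
$$L_f(h)=\sum_J\sum_{j\in J}\int h_j(e^{x_j})\,\lambda_J(x)\,\mathbf n_j(x)\,\sigma(dx).$$
Thus $I_f=I_A$, and Proposition 4 completes the proof. ∎

### Proof of Theorem 2

By linearity, we may assume that $0\le g\le1$ on the sphere. Put $f=g(\theta)1\{\rho\ge1\}$. For small $r$,
$$\omega_f(z,r)\le Kr\,1_{\mathbb E_0}(z)+1\{|\rho(z)-1|\le Kr\}.\tag{15}$$
Write $e^u\theta=(e^{u_j}\theta_j)_j$. Uniformly on the sphere, as $u\to0$,
$$\log\|e^u\theta\|_p=\sum_j\theta_j^pu_j+O(|u|^2),\qquad g\Big(\frac{e^u\theta}{\|e^u\theta\|_p}\Big)=g(\theta)+\sum_j\dot g_j(\theta)u_j+o(|u|).\tag{16}$$
In particular, uniformly in θ and in $R=1+O(s)$,
$$\rho(T_{sh}(R\theta))=R+s\sum_j\theta_j^ph_j(\theta_j)+O(s^2).\tag{17}$$

To check (H1), discard the region $\{|z|>s^{-4/3}\}$, which has mass $o(s)$, and use (15). The first term contributes at most $Ks\varepsilon\int_{\{\rho>1/5\}}w(|z|)\,d\mu$, and this integral is finite. By (17), on each ray the second term is supported in an interval near $R=1$ of length $Ks\varepsilon+O(s^2)$. Formula (1) now gives (H1), with a constant independent of $h$.

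For (H2), split $f\circ T_{sh}-f$ into the change of the radial indicator and the change of $g$. By (1), (16) and (17),
$$L_f(h)=\sum_j\int\Big\{g(\theta)\theta_j^ph_j(\theta_j)+\dot g_j(\theta)\int_1^\infty h_j(R\theta_j)\frac{dR}{R^2}\Big\}\Phi(d\theta).$$
This identifies the measures $\nu_{f,j}$. Integrating $v1\{v\le a\}$ against $\nu_{f,j}$ gives $\psi_{g,j}(a)$. Proposition 4 completes the proof. ∎

### Proof of the Corollary

Let $\xi_i=I(Z_i)-EI(Z_i)$, regarded as a process indexed by $A$ or $g$. Apply the expansion to the full sample and to each subsample. This gives
$$\sqrt k(\hat\Phi^{(b)}-\hat\Phi)=k^{-1/2}\sum_i\epsilon_{bi}\xi_i+o_P(1),$$
where $\epsilon_{bi}=1$ on the $b$-th subsample and $\epsilon_{bi}=-1$ off it.

The sign patterns divide the indices into $2^B$ cells, each of size $n2^{-B}(1+o_P(1))$. Given the cells, the sums $k^{-1/2}\sum\xi_i$ over them are independent. By Proposition 4, each converges to $2^{-B/2}$ times a copy of the Gaussian limit. The constant function and the $B$ coordinate functions are orthonormal for the uniform law on $\{-1,1\}^B$. The resulting $B+1$ Gaussian combinations are therefore independent copies of the limit. ∎

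## 6. Proof of Theorem 3

Add the cone $\mathbb E$ to $\mathcal A$. Let $\mathcal F$ consist of the indicators of $C_{A,c}$ for $A\in\mathcal A$ and $c\in[1/2,2]$.

**Step 1: a localised band bound.** For small $r$, all $a\ge0$ and all $f\in\mathcal F$,
$$\int_{\{|z|>a\}}\omega_f(z,r)\,\mu(dz)\le Kr\,\mu(\mathbb E_0\cap\{|z|>a/3\}).\tag{18}$$
To prove this, use (8). By (1), the radial part contributes at most
$$Kr\,\Phi(|\theta|>a/3)\le Kr\,\mu(\rho\ge1,\ |z|>a/3).$$

For the other part, tile each face by cubes $Q$ of side $1/2$ in the coordinates $x$. Lemma 3 with $\varphi=1_Q$, together with (2), gives $\mu(Q\cap\partial^0_{Kr}A_i)\le K'r\mu(Q)$. Every cube that meets $\{\rho\ge1/2,\ |z|>a\}$ lies in $\mathbb E_0\cap\{|z|>a/3\}$. Summing over these cubes proves (18).

**Step 2: the ranks are negligible.** Fix $\varepsilon,\beta>0$ and take $\mathcal H$ from Lemma 1. Its members are bounded and vanish near zero, so they are bounded by a common multiple of $v^{2/3}$. Hence there is $a_0>0$ such that, on the event of Lemma 1,
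$$\mathsf d_0(\hat Z_i,Z_i)<2s\varepsilon\,w(\zeta(Z_i))\quad\text{for good }i,\qquad\text{where }\zeta(z)=\kappa|z|/a_0.$$
Put
$$\Omega_f(z)=\omega_f\big(z,\ 2s\varepsilon w(\zeta(z))\,1\{\kappa|z|\le s^{-4/3}\}\big).$$
On that event, uniformly in $f$,
$$\sqrt m|\hat\mu f-\tilde\mu f|\le\sqrt m\,\tilde\mu\,\Omega_f+o_P(1).\tag{19}$$

For large $n$,
$$\Omega_f^\delta(z)\le\omega_f(z,5s\varepsilon w(\zeta(z)))\,1\{\zeta(z)\le2s^{-4/3}/a_0\}.$$
Split the space into $\{\zeta\le1\}$ and the shells $\{2^i<\zeta\le2^{i+1}\}$, $i\ge0$. All radii that occur are $O(s^{1/9})$. So (5) and (18) give
$$\sup_f\sqrt m\,\mu_t\Omega_f\le K\varepsilon\Big\{\mu(\mathbb E_0)+\sum_{i\ge0:\ 2^i\le2s^{-4/3}/a_0}2^{2i/3}p_{n,i}\Big\}+o(1),\tag{20}$$
where $p_{n,i}=\mu(\mathbb E_0\cap\{|z|>2^ia_0/(3\kappa)\})$.

Since $\kappa\to0$, we have $p_{n,i}\to0$ for each fixed $i$. Moreover, the second inequality in (5) and the marginal bound (4) give, for large $n$ and all $i$,
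$$p_{n,i}\le\mu_t\big(|z|>2^ia_0/(6\kappa)\big)+\delta\le6d\,2^{-i}/a_0+\delta.$$
The sum in (20) is therefore at most
$$\sum_{i\ge0}2^{2i/3}\min\{p_{n,i},\,6d\,2^{-i}/a_0\}+O(\delta s^{-8/9}).$$
This tends to zero, by dominated convergence and because $\delta=o(s)$.

Lemma 2(a) now gives $\sup_f\sqrt m\,\tilde\mu\,\Omega_f\le K\varepsilon\mu(\mathbb E_0)+o_P(1)$, with $K$ independent of ε and β. Since these are arbitrary, (19) proves (3).

**Step 3: the limit.** By (5) and (18) with $a=0$, we have $\sup_f|\mu_tf-\mu f|=O(\delta)=o(s)$. Together with (3) and Lemma 2(b), this gives
$$\sqrt m(\hat\mu-\mu)\rightsquigarrow W\quad\text{in }\ell^\infty(\mathcal F).$$
In particular, $\hat\mu(\rho\ge c)\to c^{-\alpha}$ in probability, uniformly on $[1/2,2]$. Hence $\hat m/m\to1$, and the $\lceil m\rceil$-th largest $\rho(\hat Z_i)$ tends to one, both in probability.

Since $\mu(C_{A,c})=c^{-\alpha}\Phi(A)$, the random threshold cancels from the centring:
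$$\sqrt m\{\hat S(A)-\Phi(A)\}=\frac{\sqrt m(\hat\mu-\mu)(C_{A,\hat c})-\Phi(A)\sqrt m(\hat\mu-\mu)(C_{\mathbb E,\hat c})}{\hat\mu(C_{\mathbb E,\hat c})}.$$
By the uniform continuity of the paths of $W$, the right side converges weakly to $W(C_{A,1})-\Phi(A)W(C_{\mathbb E,1})$. This is the Φ-Brownian bridge. ∎

**Scope.** As in the bivariate theory, the dimension is fixed and the threshold is chosen so that the bias is negligible. Conditions (D) and (2) are sufficient, and I do not claim that they are necessary.
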